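# A short proof of the Brezis–Peletier asymptotics in the Korányi ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palatucci and Piccinini determined the concentration point, blow-up rate and limiting profile of nearly critical Sobolev maximizers in a Korányi ball of the Heisenberg group. They assume that the maximizers are symmetric and uniformly bounded near the boundary. We give a short proof that needs neither assumption. We compare the source term of a maximizer with its translates and dilates: translation locates the concentration point, and dilation gives the rate. No Pohozaev identity, Kelvin transform or boundary regularity is used.

## 1. Statement and background

Let $\mathbb H^n=\mathbb C^n\times\mathbb R$, with product $(z,t)(z',t')=(z+z',\,t+t'+2\operatorname{Im} z\cdot\bar z')$ and dilations $\delta_\lambda(z,t)=(\lambda z,\lambda^2t)$. The gauge $|(z,t)|=(|z|^4+t^2)^{1/4}$ defines the metric $d(\xi,\eta)=|\eta^{-1}\xi|$, with balls $B_r(a)$ and $B_r=B_r(0)$. For $z=x+iy$, the fields $\partial_{x_j}+2y_j\partial_t$ and $\partial_{y_j}-2x_j\partial_t$ form the horizontal gradient $\nabla_X$, and $\Delta_X$ is the sum of their squares. Put
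$$Q=2n+2,\qquad 2^*=\frac{2Q}{Q-2}=\frac Qn,\qquad q=2^*-\varepsilon,\qquad p=q-1=1+\frac2n-\varepsilon .$$

Let $\mathcal D$ be the completion of $C_c^\infty(\mathbb H^n)$ in the norm $\|w\|=\|\nabla_Xw\|_{2}$, with inner product $\langle\cdot,\cdot\rangle$. Let $S^*$ be the best constant in the Folland–Stein inequality $\int|w|^{2^*}\le S^*\|w\|^{2^*}$. Let $U$ be the Jerison–Lee extremal with $-\Delta_XU=U^{2^*-1}$ and $U(0)=\max U=1$. Write
$$E=(S^*)^{-n},\qquad \bar c_n=\int U^{2^*-1},\qquad K(\xi)=C_Q^{-1}|\xi|^{-2n},$$
where $K$ is the fundamental solution of $-\Delta_X$.

For a bounded open set $\Omega$, let $\mathcal D(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $\mathcal D$, and set
$$S_\varepsilon=\sup\Big\{\int|w|^q:\ w\in\mathcal D(\Omega),\ \|w\|\le1\Big\}.$$
A *normalized maximizer* $u_\varepsilon$ is $S_\varepsilon^{-1/(q-2)}$ times a nonnegative maximizer. It solves $-\Delta_Xu_\varepsilon=u_\varepsilon^p$ weakly in $\Omega$.

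**Theorem 1.** *Let $\Omega=B_R$ and $\mathcal R_0=C_Q^{-1}R^{-2n}$. For every family $u_\varepsilon$ of normalized maximizers, as $\varepsilon\to0^+$:*

(i) *$|\nabla_Xu_\varepsilon|^2\,d\xi\overset{*}{\rightharpoonup}E\,\boldsymbol\delta_0$ as measures on $\overline\Omega$;*

(ii) *$\varepsilon\|u_\varepsilon\|_\infty^2\to 2^*\bar c_n^{\,2}\,\mathcal R_0/E$;*

(iii) *for every $s\in(0,R)$, uniformly on $B_R\setminus B_s$,*
$$\frac{u_\varepsilon(\xi)}{\sqrt\varepsilon}\to\sqrt{\frac{E}{2^*C_Q}}\left(\frac{R^n}{|\xi|^{2n}}-\frac1{R^n}\right).$$

### Previous results

In Euclidean space such asymptotics are due to Atkinson–Peletier [1] and Brezis–Peletier [2] for balls, and to Han [8] and Rey [16] for smooth domains. Flucher–Wei [4] and Flucher–Garroni–Müller [3] used energy comparisons to locate the concentration at minima of the Robin function.

In $\mathbb H^n$, Maalaoui–Martino–Pistoia [12] constructed concentrating solutions in domains without characteristic points. Palatucci–Piccinini–Temperini [14] proved that maximizers concentrate, along subsequences, at one point of $\overline\Omega$.

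The best previous result for the ball that I know is the main theorem of Palatucci–Piccinini [13, Theorem 1.2]. It gives (i), (ii) and the pointwise form of (iii) under two additional hypotheses:

- $u_\varepsilon$ is invariant under $\mathcal U(n)$ and under $(z,t)\mapsto(\bar z,-t)$.
- $u_\varepsilon$ is bounded near $\partial B_R$, uniformly in $\varepsilon$.

Their proof first bounds $u_\varepsilon$ by a rescaled copy of $U$, using [14], the Brezis–Lieb lemma, the Kelvin transform and Moser iteration. It then passes to the limit in a Pohozaev identity on $\partial B_R$. That step requires boundary Schauder estimates, an iterated barrier argument at the characteristic points, an exhaustion of the ball, and a surface integral identity for the Green function.

### What is new

The proof below uses none of those tools. The bound by $U$ follows from the equality case of the Sobolev inequality and from Hölder's inequality. The Pohozaev identity and all the boundary analysis are replaced by one comparison inequality, Lemma 4. Both additional hypotheses are removed. Section 6, which is not needed for Theorem 1, shows that the same argument covers every bounded Lipschitz domain.

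Several ideas are borrowed. Rescaling at the maximum and seeking the bound of Lemma 3 follow [8, 13]. The splitting in Lemma 1 is Hedberg's [9]. The dual form of Sobolev inequalities is classical; see Lieb [11]. Comparing a concentrated source with its translates is familiar from Turkington's work on vortices [17].

## 2. Standard facts

We take the following classical results as known.

**(F1)** (Folland–Stein [6], Jerison–Lee [10].) For $w\in\mathcal D$,
$$E^{-1}\int|w|^{2^*}\le\big(E^{-1}\|w\|^2\big)^{2^*/2}.$$
This is the sharp inequality above, rewritten in terms of $E$. The nonzero nonnegative functions giving equality are $c\,U(\delta_\lambda(a^{-1}\,\cdot))$ with $c,\lambda>0$ and $a\in\mathbb H^n$. Here
$$U(z,t)=\big((1+\kappa|z|^2)^2+\kappa^2t^2\big)^{-n/2},\qquad\kappa=(2n)^{-2}.$$

**(F2)** (Local compactness; see [7].) A bounded sequence in $\mathcal D$ has a subsequence converging weakly and almost everywhere.

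**(F3)** (Folland [5].) For $k\in L^{(2^*)'}$, the potential $Pk(\xi)=\int K(\eta^{-1}\xi)k(\eta)\,d\eta$ belongs to $\mathcal D$, and $\langle Pk,\varphi\rangle=\int k\varphi$ for all $\varphi\in\mathcal D$. If $k$ is also bounded, $Pk$ is continuous. Weakly $\Delta_X$-harmonic functions are smooth.

Until Section 5, $\Omega$ is any nonempty bounded open set.

**The Green operator.** Let $k$ be bounded and vanish outside $\Omega$. Let $Gk$ be the orthogonal projection of $Pk$ onto $\mathcal D(\Omega)$, and put $Hk=Pk-Gk$. Then $Gk$ is the weak solution of the Dirichlet problem with source $k$. The function $Hk$ is harmonic in $\Omega$ and equals $Pk$ almost everywhere outside $\Omega$. By orthogonality,
$$\langle Gk,Gl\rangle=\int k\,Gl,\qquad\langle Hk,Hl\rangle=\int k\,Hl,\qquad\|Pk\|^2=\|Gk\|^2+\|Hk\|^2.\tag{1}$$
The weak maximum principle reads
$$\min_{\partial\Omega}Pk\le Hk\le\max_{\partial\Omega}Pk\quad\text{in }\Omega.\tag{2}$$
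Indeed, if $c>\max_{\partial\Omega}Pk$, then $(Hk-c)_+\mathbf 1_\Omega\in\mathcal D(\Omega)$, as one sees by approximating $Gk$ by test functions. This function is therefore orthogonal to $Hk$, so its norm is zero. For the lower bound, replace $k$ by $-k$. In particular, (2) gives $\|Gk\|_\infty\le C_\Omega\|k\|_\infty$.

**Maximizers.** Write $u=u_\varepsilon$, extended by zero. Hölder's inequality gives $\limsup S_\varepsilon\le S^*$. Every test function can be translated and dilated into $\Omega$, so $\liminf S_\varepsilon\ge S^*$. Hence
$$E_\varepsilon:=\|u\|^2=\int u^q=S_\varepsilon^{-2/(q-2)}\to E.$$
Applying (2) to $k=\min(u^p,j)$ and letting $j\to\infty$ gives
$$0\le u\le P(u^p).\tag{3}$$

For fixed $\varepsilon$, the usual bootstrap shows that $u$ is bounded. Namely, if $u\in L^s$ with $s\ge2^*$, then (3) and Young's inequality give $u\in L^{\tilde s}$ whenever $1/\tilde s>p/s-2/Q$. Since $p/s-2/Q\le1/s-\varepsilon/2^*$, finitely many steps suffice. Thus $u=G(u^p)$ is continuous in $\Omega$, and (3) holds at every point.

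## 3. The blow-up profile

In this section $C$ depends only on $n$.

**Lemma 1.** *Let $0\le\varepsilon\le1/(2n)$ and $\sigma,A,r>0$. Let $w\ge0$ satisfy $\|w\|_{2^*}\le\sigma$. Then:*

(a) *$\displaystyle\int_{d(\xi,\eta)>r}K(\eta^{-1}\xi)\,w(\eta)^p\,d\eta\le C\sigma^pr^{-n(1-\varepsilon)}$ for every $\xi$;*

(b) *if $w\le A$, then $P(w^p)\le CA^{1-\varepsilon}\sigma^{2/n}$;*

(c) *if $w\le A|\cdot|^{-2n}$, then $\displaystyle\int w^p\le CA^{1+\varepsilon}\sigma^{2/n-2\varepsilon}$.*

*Proof.* Part (a) is Hölder's inequality with exponents $2^*/(1+\varepsilon)$ and $2^*/p$.

For (b), the ball $B_r(\xi)$ contributes at most $CA^pr^2$ to $P(w^p)(\xi)$. Add (a) and choose $r^n=\sigma/A$.

For (c), use Hölder's inequality on $B_r$ and the pointwise bound outside $B_r$. This gives
$$\int w^p\le C\sigma^pr^{n+n\varepsilon}+CA^pr^{-2+2n\varepsilon}.$$
Choose $r^n=A/\sigma$. ∎

Let $M=\|u\|_\infty$, and choose any $a_\varepsilon\in\Omega$ with $u(a_\varepsilon)\ge(1-\varepsilon)M$. We assume nothing about its distance to $\partial\Omega$. Set
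$$\rho=M^{-(p-1)/2},\qquad v(\zeta)=M^{-1}u(a_\varepsilon\,\delta_\rho\zeta).$$
Then $\rho^{2n}=M^{-2+n\varepsilon}$, and scaling gives
$$0\le v\le1,\qquad v(0)\ge1-\varepsilon,\qquad v\le P(v^p),\qquad\|v\|^2=M^{-n\varepsilon}E_\varepsilon.\tag{4}$$

**Lemma 2.** *As $\varepsilon\to0$, we have $v\to U$ in $\mathcal D$, $M^\varepsilon\to1$ and $M\to\infty$.*

*Proof.* Since $E_\varepsilon\le M^q|\Omega|$, the numbers $M$ are bounded away from zero. Hence $\limsup\|v\|^2\le E$. Given any sequence $\varepsilon\to0$, pass to a subsequence along which $v\to V$ weakly and almost everywhere. Then $0\le V\le1$ and $\|V\|^2\le E$.

Put $W=P(V^{2^*-1})$, a continuous function. Dominated convergence on $B_r(\zeta)$ and Lemma 1(a) outside it show that $P(v^p)(\zeta)\to W(\zeta)$ for every $\zeta$. By (4), $V\le W$ almost everywhere and $W(0)\ge1$. In particular $V\ne0$.

Let $\alpha=E^{-1}\int V^{2^*}$ and $\beta=E^{-1}\|W\|^2=E^{-1}\int V^{2^*-1}W$. By (F1) and Hölder's inequality,
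$$0<\alpha\le\big(E^{-1}\|V\|^2\big)^{2^*/2}\le1,\qquad\alpha\le\beta\le\alpha^{1-1/2^*}\beta^{1/2}.$$
Thus $\alpha\le\beta\le\alpha^{1+2/Q}$, which forces $\alpha=\beta=1$.

It follows that $\|V\|^2=E$, so $v\to V$ strongly, and that $V$ is an extremal in (F1). In particular $V>0$, so $\alpha=\beta$ gives $V=W$. Therefore $-\Delta_XV=V^{2^*-1}$ and $V(0)=\max V=1$, that is, $V=U$.

The last identity in (4) now gives $M^\varepsilon\to1$. Finally, $v$ vanishes for $|\zeta|>\rho^{-1}\operatorname{diam}\Omega$, whereas $U>0$ everywhere. Hence $\rho\to0$ and $M\to\infty$. ∎

**Lemma 3.** *For small $\varepsilon$, we have $v(\zeta)\le C(1+|\zeta|)^{-2n}$ on $\mathbb H^n$.*

*Proof.* Let $N=\sup_\zeta(1+|\zeta|)^{2n}v(\zeta)$ and $\ell=1+\rho^{-1}\operatorname{diam}\Omega$. Then $\frac12\le N\le\ell^{2n}$, and $\ell^\varepsilon\to1$ by Lemma 2. So for small $\varepsilon$,
$$N^{\pm\varepsilon}\le2,\qquad\text{and}\qquad|\zeta|^{2n\varepsilon}\le2\ \text{ wherever }v(\zeta)>0.\tag{5}$$

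Fix $\sigma\in(0,1)$, and choose $L\ge1$ with $\|U\|_{L^{2^*}(\mathbb H^n\setminus B_L)}<\sigma$. By Lemma 2, $v$ satisfies the same bound for small $\varepsilon$.

Suppose $|\zeta|\ge2L$. In the inequality $v(\zeta)\le P(v^p)(\zeta)$, split the integral at $|\eta|=|\zeta|/2$:
$$v(\zeta)\le C|\zeta|^{-2n}\int v^p+P\big(v^p\,\mathbf 1_{\{|\eta|\ge|\zeta|/2\}}\big)(\zeta).$$
Since $v\le1$ on $B_L$, Lemma 1(c) applied outside $B_L$ gives $\int v^p\le CL^Q+CN^{1+\varepsilon}\sigma^{1/n}$. By Lemma 1(b), the last term is at most $C(N|\zeta|^{-2n})^{1-\varepsilon}\sigma^{2/n}$.

Using (5), and $v\le1$ when $|\zeta|<2L$, we obtain
$$N\le CL^Q+C\sigma^{1/n}N.$$
Choose $\sigma$ with $C\sigma^{1/n}\le\frac12$. Since $N$ is finite, $N\le2CL^Q$. ∎

## 4. Moving the source

Put $f=u^p$ and $m=\int f$. Lemma 3 gives $v^p\le C(1+|\zeta|)^{-Q-1}$, so $v^p\to U^{2^*-1}$ in $L^1$ by dominated convergence. Changing variables and using Lemma 2, we get
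$$Mm=M^{n\varepsilon}\int v^p\to\bar c_n,\qquad\int\varphi\,|\nabla_Xu|^2=E\,\varphi(a_\varepsilon)+o(1)\quad\text{for }\varphi\in C(\overline\Omega).\tag{6}$$

Lemma 3 also gives $u(\xi)\le Cm\,d(\xi,a_\varepsilon)^{-2n}$. This allows us to truncate the source. Set
$$r=\frac1{\log M}\to0,\qquad g=\frac fm\,\mathbf 1_{B_r(a_\varepsilon)}.$$
Then $\|f/m-g\|_\infty\le Cm^{p-1}r^{-2np}\to0$, because $m\sim\bar c_n/M$. Consequently,
$$\int g\to1,\qquad\sup_\Omega\Big|\frac um-Gg\Big|\to0,\qquad\|Gg\|^2=\frac{E_\varepsilon}{m^2}+o(1).\tag{7}$$
The last assertion holds because, by (1),
$$\frac{E_\varepsilon}{m^2}-\|Gg\|^2=\int\Big(\frac fm+g\Big)\Big(\frac um-Gg\Big).$$

For fixed $b\in\Omega$ and $\lambda>0$, translate $g$ to $b$ and dilate it:
$$g_{b,\lambda}(\xi)=\lambda^Q\,g\big(a_\varepsilon\,\delta_\lambda(b^{-1}\xi)\big).$$
This function has the same integral as $g$. It vanishes outside $B_{r/\lambda}(b)$, which lies in $\Omega$ for small $\varepsilon$.

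**Lemma 4.** *For fixed $b\in\Omega$ and $\lambda>0$,*
$$\|Hg\|^2-\lambda^{-2n}\|Hg_{b,\lambda}\|^2\le\frac{E_\varepsilon}{m^2}\big(\lambda^{2n\varepsilon/q}-1\big)+o(1).$$

*Proof.* For any bounded source $k$ in $\Omega$,
$$\|Gk\|^2=\int k\,Gk\le\|k\|_{q'}\|Gk\|_q\le S_\varepsilon^{1/q}\|k\|_{q'}\|Gk\|.$$
Thus $\|Gk\|\le S_\varepsilon^{1/q}\|k\|_{q'}$. Equality holds for $k=f$, because $u$ is a maximizer.

Now $\|g_{b,\lambda}\|_{q'}=\lambda^{Q/q}\|g\|_{q'}\le\lambda^{Q/q}\|f\|_{q'}/m$, and $Q/q=n+n\varepsilon/q$. Hence
$$\lambda^{-2n}\|Gg_{b,\lambda}\|^2\le\lambda^{2n\varepsilon/q}\,\frac{E_\varepsilon}{m^2}.$$

On the other hand, $\|Pk\|^2=\iint K(\eta^{-1}\xi)k(\xi)k(\eta)$, and the kernel is left invariant and homogeneous of degree $-2n$. So $\|Pg_{b,\lambda}\|^2=\lambda^{2n}\|Pg\|^2$. By (1) and (7), this says
$$\lambda^{-2n}\big(\|Gg_{b,\lambda}\|^2+\|Hg_{b,\lambda}\|^2\big)=\frac{E_\varepsilon}{m^2}+\|Hg\|^2+o(1).$$
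Combine the last two displays. ∎

## 5. Proof of Theorem 1

Let $\Omega=B_R$ and write $g_\lambda=g_{0,\lambda}$. The functions $g_\lambda\ge0$ have mass tending to $1$ and supports shrinking to $0$. So $Pg_\lambda\to K=\mathcal R_0$ uniformly on $\partial B_R$. By (2), $Hg_\lambda\to\mathcal R_0$ uniformly on the whole ball. Hence (1) gives
$$\|Hg_\lambda\|^2=\int g_\lambda\,Hg_\lambda\to\mathcal R_0,\qquad\langle Hg,Hg_1\rangle=\int g\,Hg_1\to\mathcal R_0.\tag{8}$$

**Step 1: the concentration point.** Lemma 4 with $\lambda=1$ gives $\|Hg\|^2\le\mathcal R_0+o(1)$. By (8),
$$\|Hg-Hg_1\|^2\le\mathcal R_0-2\mathcal R_0+\mathcal R_0+o(1)\to0.\tag{9}$$
In particular $\|Hg\|^2\to\mathcal R_0$.

Suppose $a_\varepsilon\to a\in\overline{B_R}$ along a subsequence. For $|\xi|>R$,
$$(Hg-Hg_1)(\xi)=(Pg-Pg_1)(\xi)\to K(a^{-1}\xi)-K(\xi).$$
By (9) and (F1) this limit vanishes. So the polynomials $|a^{-1}\xi|^4$ and $|\xi|^4$ agree for $|\xi|>R$, and hence everywhere. Taking $\xi=0$ gives $a=0$. Thus $a_\varepsilon\to0$, and (6) proves (i).

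**Step 2: the rate.** Put $\tau=\lambda^{2n}$ and $x_\varepsilon=\varepsilon E/(2^*m^2)$. Since $\|Hg\|^2$ and $\|Hg_\lambda\|^2$ both tend to $\mathcal R_0$, Lemma 4 becomes
$$\mathcal R_0\,(1-\tau^{-1})\le x_\varepsilon\big(\log\tau+o(1)\big)+o(1)\qquad\text{for each fixed }\tau>0.$$
So $\mathcal R_0(1-\tau^{-1})/\log\tau$ is a lower bound for $\liminf x_\varepsilon$ when $\tau>1$, and an upper bound for $\limsup x_\varepsilon$ when $\tau<1$. Letting $\tau\to1$ from each side gives $x_\varepsilon\to\mathcal R_0$, that is,
$$\frac{m^2}{\varepsilon}\to\frac{E}{2^*\mathcal R_0}.\tag{10}$$
Together with $Mm\to\bar c_n$, this proves (ii).

**Step 3: the profile.** By Step 1, the support of $g$ shrinks to $0$. So $Pg\to K$ uniformly outside $B_s$, and $Hg\to\mathcal R_0$ uniformly in $B_R$ by (2). By (7),
$$\frac um=Pg-Hg+o(1)\to K-\mathcal R_0\quad\text{uniformly on }B_R\setminus B_s.$$
By (10), $m/\sqrt\varepsilon\to R^n\sqrt{EC_Q/2^*}$. Multiplying the two limits gives (iii). ∎

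## 6. A by-product: other domains

The current version of [13] asks whether these asymptotics persist in other domains with characteristic points. (Earlier versions stated a result under geometric conditions near the characteristic set.) Lemmas 1–4 hold in every bounded open set, so little remains to be done.

For $a\in\mathbb H^n$ put $K_a=K(a^{-1}\,\cdot)$. For $a\in\Omega$, let $H_a$ be the harmonic function in $\Omega$ with boundary values $K_a$. Precisely, $H_a=Hk_a$ with $k_a=-\Delta_X((1-\chi)K_a)$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ near $a$. The Robin function is $\mathcal R(a)=H_a(a)$, which is positive by (2).

We assume only that
$$\int_{\mathbb H^n\setminus\Omega}d(\xi,a)^{-2Q}\,d\xi=\infty\qquad\text{for every }a\in\partial\Omega.\tag{11}$$
This holds whenever there is an exterior Euclidean cone at $a$, because $d(\xi,a)\le C|\xi-a|_{\rm Eucl}^{1/2}$ near $a$ and $Q>2n+1$. So it holds in every bounded Lipschitz domain. It also holds if $|B_s(a)\setminus\Omega|\ge cs^Q$ for small $s$. Some condition is to be expected, since boundary concentration occurs in singular Euclidean domains [15].

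**Theorem 2.** *Let $\Omega$ be a bounded open set satisfying (11), and let $u_\varepsilon$ be normalized maximizers. Then $\mathcal R$ attains a minimum $\mathcal R_{\min}$ in $\Omega$, and*
$$\varepsilon\|u_\varepsilon\|_\infty^2\to2^*\bar c_n^{\,2}\,\mathcal R_{\min}/E.$$
*Every sequence $\varepsilon\to0$ has a subsequence along which, for some minimum point $a$ of $\mathcal R$,*
$$|\nabla_Xu_\varepsilon|^2\,d\xi\overset{*}{\rightharpoonup}E\,\boldsymbol\delta_a,\qquad\frac{u_\varepsilon}{\sqrt\varepsilon}\to\sqrt{\frac E{2^*\mathcal R_{\min}}}\,(K_a-H_a).$$
*The second limit is uniform on $\Omega\setminus B_s(a)$ for every $s>0$.*

*Proof.* Suppose bounded sources $k\ge0$ have mass tending to $1$ and supports shrinking to $b\in\Omega$. Applying (2) to $k-k_b$ shows that $Hk\to H_b$ uniformly in $\Omega$. Hence $\|Hk\|^2\to\mathcal R(b)$ by (1). Lemma 4 with $\lambda=1$ therefore gives
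$$\limsup\|Hg\|^2\le\mathcal R(b)\qquad\text{for every }b\in\Omega.$$

Pass to a subsequence with $a_\varepsilon\to a\in\overline\Omega$. Almost everywhere outside $\Omega$ we have $Hg=Pg\to K_a$. By (F1) and Fatou's lemma, $K_a\in L^{2^*}(\mathbb H^n\setminus\Omega)$. So (11) forces $a\in\Omega$. Then $\|Hg\|^2\to\mathcal R(a)$, and $a$ minimizes $\mathcal R$.

Concentration at $a$ follows from (6). Step 2 applies with $g_{a,\lambda}$ and $\mathcal R(a)$ in place of $g_\lambda$ and $\mathcal R_0$, and its limit does not depend on the subsequence. Step 3 applies with $Pg\to K_a$ and $Hg\to H_a$. ∎

**Remark 1.** We also recover the second result of Palatucci and Piccinini [13, Theorem 1.3], without its boundary hypothesis. Lemma 3 is their bound $v\le CU$, and Lemma 2 and Theorem 2 give everything else except the locally uniform convergence $v\to U$. For that, note that $v^p\to U^{2^*-1}$ in $L^1$ with both functions bounded by $1$, so $P(v^p)\to U$ uniformly. The rescaled domains exhaust $\mathbb H^n$, and on them
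$$0\le P(v^p)-v\le M^{-1}\max_{\partial\Omega}Pf=O(m/M)\to0.$$

**Remark 2.** Lemma 4 uses exact maximality, which the theorems of [13] also assume. We make no claim about solutions that are only asymptotically maximizing.
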